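\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On embedded eigenvalues of locally perturbed graph operators\\
with a non-commutative group of periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local perturbation of a periodic graph operator can create an
eigenvalue inside the continuous spectrum. For the group of periods
$\ZZ^n$, Kuchment and Vainberg proved that the eigenfunction is
compactly supported if the Floquet surface is irreducible and the
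eigenvalue is interior to a band. They asked what remains true
without commutativity, and expected groups of polynomial growth to be
the limit. We extend their theorem to products of $\ZZ^\nu$ with any
finitely generated residually torsion-free nilpotent group, and to a
class of hyperbolic groups that contains the free and the surface
groups. In the hyperbolic case it holds at every point of the
spectrum, edges included, and the support stays within a fixed
distance of the convex hull of the perturbation.

The operator is required to have a non-characteristic direction. This
is automatic for $\ZZ^n$ and cannot be dropped in general. For a large
family of regular tessellations of the hyperbolic plane, neither this
condition nor irreducibility has to be assumed: a finitely supported
potential never embeds an eigenvalue into the spectrum of a periodic
Schr\"odinger operator. The Laplacian on the discrete Heisenberg group
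is also treated.

{\bf 2020 Mathematics Subject Classification:} 47A10, 47B39, 05C63,
20F67, 34B45.

{\bf Keywords:} periodic graph, embedded eigenvalue, Floquet surface,
hyperbolic group, hyperbolic lattice, quantum graph
\end{abstract}

\section{Introduction}

Difference equations on graphs need not have the unique continuation
property, and for this reason a local perturbation of a periodic graph
operator may have eigenvalues embedded in the continuous spectrum.
Kuchment and Vainberg \cite{KV} showed that the eigenfunctions are of
a very special kind. If the group of periods is $\ZZ^n$, the energy is
interior to a band, and the Floquet surface is irreducible, then the
eigenfunction has compact support, whose radius exceeds that of the
perturbation by at most a constant.

Both conditions on the energy are needed. Shipman \cite{Sh} constructed
eigenfunctions of unbounded support for reducible Floquet surfaces,
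and at the spectral edges of the Laplacian on $\ZZ^n$, $n\ge5$, the
Green function itself is square summable. Much is now known about
irreducibility \cite{Liu,FL}, about particular lattices \cite{IM,AIM},
and about decaying perturbations \cite{Liu,GL}. All of this work
concerns the group $\ZZ^n$.

The role of commutativity was left as an open question in
\cite[Section 4]{KV}, where it was suggested that one should not
expect to get past groups of polynomial growth. The difficulty is
that, for other groups, the usual Floquet transform is not defined on
square summable functions. The regular tree can be treated by explicit
formulas \cite{CT}. For more general graphs, the closest results known
to us assert that the {\em unperturbed} operator has no eigenvalues
\cite{BSV,GP}. For the regular hyperbolic tessellations, which are of
current interest in physics \cite{MR}, even this was proved in full
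only recently, by Nachmias \cite{Na}.

The aim of this paper is to show that the theorem of \cite{KV} extends
to many groups of exponential growth, and that on hyperbolic groups it
becomes stronger, since the spectral edges no longer have to be
excluded. The irreducibility condition still refers to an ordinary
Laurent polynomial, the one given by the abelianized Floquet theory.

The next section contains the definitions, the main result (Theorem
\ref{T:main}) and its proof. Section \ref{S:lattice} gives
unconditional results for hyperbolic tessellations and for the
Heisenberg group (Theorems \ref{T:lattice} and \ref{T:heis}). Quantum
graphs are considered in Section \ref{S:quantum}. The final section
discusses the hypotheses and the cases that remain open.

\section{Combinatorial graph case}

Let a finitely generated group $G$ act freely, with finitely many
orbits, on the vertex set $V$ of an infinite graph. We assume
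throughout that $G$ is {\em residually torsion-free nilpotent}, i.e.,
every $g\ne1$ survives in some torsion-free nilpotent quotient. This
class contains the torsion-free nilpotent groups, the free groups and
the fundamental groups of closed orientable surfaces, and it is closed
under subgroups and direct products.

Fix a fundamental domain $W$, so that every vertex is uniquely written
as $gw$ with $g\in G$, $w\in W$. Fix a word length $|g|$ and put
$d(gw,hw')=d(g,h)=|g^{-1}h|$. Let $\pi:G\to\ZZ^n$ be the maximal free
abelian quotient. A finite set $S\subset V$ has the two radii
$$
r(S)=\max_{gw\in S}|g|,\qquad r_\pi(S)=\max_{gw\in S}\|\pi(g)\|_\infty .
$$
For $G=\ZZ^n$, the second one is the radius used in \cite{KV}.

A {\em periodic difference operator} has a kernel satisfying
$A(gx,gy)=A(x,y)$ and vanishing when $d(x,y)$ is large. The space
$\cC$ of finitely supported functions on $V$ is a free left module
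over the group ring $\CC G$, with $g\delta_x=\delta_{gx}$ and with
basis $\delta_w$, $w\in W$. Periodic difference operators are its
endomorphisms. Thus they are $|W|\times|W|$ matrices over $\CC G$
acting on rows from the right, and they descend to every quotient of
$G$. From now on $A$ is a self-adjoint periodic difference operator,
$\lambda\in\RR$, and
$$
P=A-\lambda .
$$

\begin{definition}
Let $A(z)$, $z\in(\CC\setminus0)^n$, be obtained from the matrix of
$A$ by the substitution $g\mapsto z^{\pi(g)}$. The {\em Floquet
polynomial} is $\Delta_\lambda(z)=\det(A(z)-\lambda)$. We say that the
Floquet surface is {\em irreducible} if $\Delta_\lambda$ is an
irreducible Laurent polynomial.
\end{definition}

A {\em height function} is a map $\phi:V\to\ZZ$ such that
$\phi(gx)=\phi(g)+\phi(x)$ for a non-zero homomorphism $G\to\ZZ$,
denoted by the same letter. We write $K$ for the kernel of this
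homomorphism and $t$ for an element of $G$ with the least positive
$\phi(t)$. An operator $R$ {\em raises the height} if $R(x,y)\ne0$
implies $\phi(x)>\phi(y)$.

\begin{definition}
A height function is {\em non-characteristic} for $P$ if there is a
periodic difference operator $E$ such that $R_1=1-PE$ and $R_2=1-EP$
raise the height.
\end{definition}

If $G=\ZZ^n$ and $\Delta_\lambda\ne0$, such a function always exists.
Indeed, choose $\phi$, vanishing on $W$, so that a single term of
$\Delta_\lambda$ has the least height, and let $E$ be the adjugate
matrix of $P$ divided by that term. For any group, the following
condition is sufficient:
\begin{equation}\label{E:updown}
\parbox{0.8\textwidth}{each vertex $x$ is coupled by $A$ to exactly
one vertex $x^+$ of height $\phi(x)+1$, to exactly one of height
$\phi(x)-1$, and otherwise only to vertices of height $\phi(x)$.}
\end{equation}
Here one takes $E\delta_x=\delta_{x^+}/A(x,x^+)$. For example, generate
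$G$ by lifts of a basis of $\ZZ^n$ and by elements of $\ker\pi$. The
adjacency operator of the Cayley graph satisfies (\ref{E:updown}), with
$\phi$ the first coordinate of $\pi$. Its Floquet polynomial is
$\sum(z_j+z_j^{-1})$ plus a constant, which is irreducible at all
energies if $n\ge3$.

We also need a notion of the interior of a band. If
$G=\ZZ^\nu\times G_0$, the Floquet transform in the first factor turns
$A$ into a family of $G_0$-periodic operators $A_k$,
$k\in[0,2\pi]^\nu$. Their integrated densities of states are
$$
N(\lambda,k)=\sum_{w\in W}\mathbf 1_{(-\infty,\lambda)}(A_k)(w,w).
$$

\begin{definition}\label{D:band}
The point $\lambda$ is {\em inside a band} if $N(\lambda,\cdot)$ is
not almost everywhere constant.
\end{definition}

When $G_0$ is trivial, $N(\lambda,k)$ counts the eigenvalues of $A_k$
below $\lambda$, so every interior point of a spectral band has this
property. When $A$ is the sum of the adjacency operator of $\ZZ$ and a
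$G_0$-periodic operator $A_0$, every point of $\sigma(A_0)+(-2,2)$ has
it.

Recall that a group is {\em hyperbolic} if the geodesic triangles of
its Cayley graph are uniformly thin. A subgroup is {\em quasiconvex}
if geodesics joining its points stay within a bounded distance of it
\cite{BH}. We can now state the main result.

\begin{theorem}\label{T:main}
Let the Floquet surface of $A$ at $\lambda$ be irreducible, and let
$\phi$ be non-characteristic for $A-\lambda$. Assume one of the
following:
\begin{enumerate}
\item[(a)] $G$ is hyperbolic, the finitely generated subgroups of $K$
are quasiconvex in $G$, and $\lambda$ is any point of $\sigma(A)$;
\item[(b)] $G=\ZZ^\nu\times G_0$ and $\lambda$ is inside a band.
\end{enumerate}
Let $B$ be an operator whose range consists of functions supported in
a finite set $S$, and let $f\in l_2(V)$ satisfy $(A+B)f=\lambda f$.
Then $f$ is compactly supported, and
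\begin{equation}\label{E:bounds}
r_\pi(\supp f)\le r_\pi(S)+C,\qquad r(\supp f)\le C(r(S)+1).
\end{equation}
In case (a), every point of $\supp f$ lies within distance $C$ of a
geodesic joining two points of $S$, and
\begin{equation}\label{E:hypbound}
r(\supp f)\le r(S)+C .
\end{equation}
The constant $C$ does not depend on $B$, $S$ or $f$.
\end{theorem}

For trivial $G_0$, case (b) is the theorem of \cite{KV}, with
irreducibility understood as above and without an explicit constant.
The quasiconvexity condition in (a) always holds for free groups and
for surface groups of genus at least two. For the group of a closed
hyperbolic $3$-manifold it holds whenever $\phi$ does not come from a
fibration over the circle, by the subgroup tameness theorem
\cite{AFW}.

As in \cite{KV}, the theorem follows from a statement about the
non-homogeneous equation.

\begin{theorem}\label{T:nonhom}
Let $A$, $\lambda$ and $G$ be as in Theorem \ref{T:main}. If
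$u\in l_2(V)$ and $\psi=(A-\lambda)u$ is supported in a finite set
$S$, then $u$ is compactly supported, and its support obeys the bounds
of Theorem \ref{T:main}.
\end{theorem}

The plan is as follows. If $u$ has infinite support, irreducibility
forces the translates of $\psi$ to generate almost all of $\cC$ modulo
$P\cC$ (Lemma \ref{L:small}). So $Pu=\psi$ is solvable in $l_2$ for
very many right-hand sides. In case (a) this makes $P$ invertible
(Lemma \ref{L:hyp}), and in case (b) it makes $N(\lambda,\cdot)$
constant (Lemma \ref{L:band}).

We use the following known facts about group rings.

\begin{lemma}[\cite{JZ,JL}]\label{L:JZ}
Let $G'$ be a countable residually torsion-free nilpotent group and
$Q$ a matrix over $\CC G'$.
\begin{enumerate}
\item Suppose that $Q$ is square and becomes invertible under some
homomorphism of $\CC G'$ to a division ring. Then multiplication by
$Q$ is injective on columns and on rows with entries in $l_2(G')$.
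Moreover, for any bi-invariant order on $G'$, the matrix $Q$ is
invertible over the Malcev--Neumann ring of formal series with
well-ordered support.
\item The kernel of $Q$ on columns with entries in $l_2(G')$ has
integer von Neumann dimension.
\end{enumerate}
\end{lemma}

The second claim is \cite[Theorem 1.1]{JL}. The first is the
universality of the Hughes-free division ring of $\CC G'$
\cite[Corollary 1.3]{JZ}. That division ring is contained both in the
Malcev--Neumann ring and, by \cite{JL}, in the algebra of operators
affiliated with the group von Neumann algebra.

The next lemma collects the consequences of having a
non-characteristic height function. Fix $L$ larger than all the changes
of height produced by $P$, $R_1$ and $R_2$. The {\em slab}
$\{-L\le\phi<L\}$ consists of finitely many $K$-orbits. Let
$\eta_1,\dots,\eta_m$ be the delta functions of representatives of
these orbits. Put
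$$
U_+=\sum_{j\ge0}R_2^jE,\qquad U_-=\sum_{j\ge0}(R_1^*)^jE^*,\qquad
\Phi=U_+-U_- .
$$
For $\psi\in\cC$, the functions $U_\pm\psi$ are finitely supported on
each level of $\phi$.

\begin{lemma}\label{L:height}
Let $\phi$ be non-characteristic for $P$.
\begin{enumerate}
\item A function $\psi\in\cC$ belongs to $P\cC$ if and only if
$\Phi\psi=0$.
\item The $\eta_j$ generate $\cC/P\cC$ as a $\CC K$-module.
\item If $u\in l_2(V)$ and $Pu\in P\cC$, then $u\in\cC$.
\item If $u\in\cC$ and $\supp Pu\subset S$, then $\supp u$ obeys
(\ref{E:bounds}). If $G$ is hyperbolic, it also obeys the remaining
bounds of Theorem \ref{T:main}.
\end{enumerate}
\end{lemma}

{\bf Proof.} Since $R_2E=ER_1$, the operator $U_+$ is a two-sided
inverse of $P$ on functions whose support has height bounded below.
Likewise, $U_-$ is an inverse when the height is bounded above. If
$U_+\psi=U_-\psi$, this function lives on finitely many levels and so
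belongs to $\cC$. The converse is clear, which proves the first claim.

Modulo $P\cC$ we have $\delta_x\equiv R_1\delta_x\equiv R_2^*\delta_x$.
Repeated use of these relations moves any $\delta_x$ into the slab,
which proves the second claim.

The identity $U_+P=1$ descends to the quotient $\ZZ^n$, so
$\Delta_\lambda\ne0$. Hence $P$ becomes invertible over $\CC(z)$, and
it is injective on $l_2(V)$ by Lemma \ref{L:JZ}. This gives the third
claim.

Let now $u\in\cC$ and $\psi=Pu$. Since $u=U_+\psi=U_-\psi$, every
$x\in\supp u$ lies on a chain $x_0,\dots,x_l$ with bounded steps and
strictly increasing height, whose ends are at bounded distance from
$S$. As $\phi$ is Lipschitz, $|i-j|\le C(d(x_i,x_j)+1)$. This gives the
second bound in (\ref{E:bounds}), and shows that the chain is a
quasi-geodesic. In a hyperbolic group it therefore stays within a
bounded distance of a geodesic joining two points of $S$
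\cite[III.H.1.7]{BH}, and thinness of triangles gives
(\ref{E:hypbound}).

Finally, let $\phi'$ be a coordinate of $\pm\pi$. The group $G$ is
bi-orderable, and by comparing the values of $\phi'$ first we get a
bi-invariant order for which $\phi'$ is non-decreasing. The entries of
the Malcev--Neumann inverse of $P$ have well-ordered supports, on which
therefore $\phi'\ge-C$. The row $u$ is the row $\psi$ times this
inverse, and the first bound in (\ref{E:bounds}) follows. \qed

\medskip
For $\psi\in\cC$, consider the $\CC G$-module
\begin{equation}\label{E:T}
T_\psi=\cC/(P\cC+\CC G\,\psi).
\end{equation}
Call a $\CC G$-module {\em small} if it has finitely many generators
over $\CC K$ which satisfy finitely many $\CC K$-linear relations whose
matrix is injective on columns with entries in $l_2(K)$. The following
lemma is the only place where irreducibility is used.

\begin{lemma}\label{L:small}
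Let $\Delta_\lambda$ be irreducible, $\phi$ be non-characteristic, and
$\psi\in\cC\setminus P\cC$. Then $T_\psi$ is small. More precisely,
there is an $m\times m$ matrix $Q$ over $\CC K$, injective on rows and
on columns with entries in $l_2(K)$, such that
$\sum_jQ_{ij}\eta_j=0$ in $T_\psi$ for all $i$.
\end{lemma}

{\bf Proof.} The group ring of a finitely generated torsion-free
nilpotent group is an Ore domain, so it has a division ring of
fractions. A module over it is called torsion if each of its elements
is annihilated by a non-zero element of the ring.

{\em Lifting of relations.} Let $\bar G=G/\Lambda$ be torsion-free
nilpotent, with $\Lambda\subset\ker\pi$. We denote images in this
quotient by a bar. Both hypotheses on $P$ pass to $\bar P$. Suppose
that $T_{\bar\psi}$ is a torsion $\CC\bar K$-module. We have
$T_{\bar\psi}=T_\psi/IT_\psi$, where $I=\ker(\CC K\to\CC\bar K)$. So
there are $a_i\in\CC K\setminus I$ with
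$a_i\eta_i\in IT_\psi=\sum_jI\eta_j$. These $m$ relations form a matrix
$Q$ for which $\bar Q$ is diagonal, with non-zero diagonal entries. By
Lemma \ref{L:JZ}, $Q$ has the required injectivity. If $G$ is itself
nilpotent, then $Q$ is invertible over the fractions of $\CC K$, since
its rows are independent, and thus $T_\psi$ is torsion.

{\em Nilpotent groups.} We show by induction on the Hirsch length that
$T_\psi$ is torsion over $\CC K$ when $G$ is nilpotent.

If $G=\ZZ^n$, then $T_\psi$ is presented by the matrix of $P$ with the
extra row $\psi$, and is annihilated by all maximal minors of this
matrix. One of them is $\Delta_\lambda$. By Cramer's rule it does not
divide all the others, because $\psi\notin P\cC$. Thus the annihilator
contains two coprime elements of $\CC K[t^{\pm1}]$. Eliminating $t$, we
find in it a non-zero element of $\CC K$.

If $\ker\pi\ne1$, its intersection with the center is a non-trivial
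free abelian group with torsion-free quotient. Let $c$ belong to a
basis of it. Then $\bar G=G/\langle c\rangle$ is torsion-free. Write
$\psi\equiv(c-1)^j\psi'$ modulo $P\cC$, with $\psi'\in\cC$ and $j\ge0$
maximal. The maximum exists because
$\Phi\psi=(c-1)^j\Phi\psi'$ is non-zero on some level, and the finitely
supported functions on that level form a free $\CC[c^{\pm1}]$-module.
By maximality, $\bar\psi'\notin\bar P\bar\cC$. The induction hypothesis
and the lifting step show that $T_{\psi'}$ is torsion. If $a\in\CC K$
annihilates the class of a function in $T_{\psi'}$, then $(c-1)^ja$
annihilates its class in $T_\psi$. So $T_\psi$ is torsion.

{\em The general case.} Choose a level on which $\Phi\psi\ne0$. There
is a torsion-free nilpotent quotient $\bar G=G/\Lambda$,
$\Lambda\subset\ker\pi$, in which the finitely many points of
$\supp\Phi\psi$ on this level remain distinct. Then
$\bar\Phi\bar\psi\ne0$, so $\bar\psi\notin\bar P\bar\cC$, and the two
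preceding steps apply. \qed

\medskip
We turn to hyperbolic groups. The next two lemmas do not require
self-adjointness, which will be useful in Section \ref{S:lattice}. We
write $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$ for the Gromov product
and $[x,y]$ for a geodesic. For a function $f$ on $G$, let $f_k$ be its
restriction to the sphere $|g|=k$. We need the Haagerup type
inequalities \cite[Proposition 4.3 and Lemma 3.2]{OR}
\begin{equation}\label{E:haag}
\|(f_k*h_l)_j\|\le C\|f_k\|\,\|h_l\|,\qquad
\|f_k*h\|\le C(k+1)\|f_k\|\,\|h\| ,
\end{equation}
in which all norms are those of $l_2(G)$. By inversion, the second one
also holds for $h*f_k$.

\begin{lemma}\label{L:green}
Let $G$ be hyperbolic and $P$ be any periodic difference operator. If
every $\delta_y$ belongs to $P\,l_2(V)$, then $P$ is invertible in
$l_2(V)$.
\end{lemma}

{\bf Proof.} The kernels of $P$ and $P^*$ have the same von Neumann
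dimension, and $P$ has dense range, so $P$ is injective. Let
$U(\cdot,y)$ be the $l_2$ solution of $Pu=\delta_y$. By uniqueness, the
kernel $U$ is periodic, and $PU=1$ implies $UP=1$. The function
$\gamma(g)=\max_{w,w'}|U(gw,w')|$ belongs to $l_2(G)$. For a bounded
function $\chi$ on $V$ we thus have the absolutely convergent
expansion
\begin{equation}\label{E:comm}
(\chi(x)-\chi(y))U(x,y)=\sum_{z,z'}U(x,z)P(z,z')(\chi(z')-\chi(z))U(z',y).
\end{equation}

For a small $\eps>0$ and every $o\in G$ there is a metric $\rho_o$ on
$G$ with
$$
\tfrac14e^{-\eps(z|z')_o}\le\rho_o(z,z')\le e^{-\eps(z|z')_o},
\qquad z\ne z' .
$$
This is Frink's lemma \cite[Lemma 2.2.5]{BS}: by hyperbolicity, the
right-hand side satisfies the ultrametric inequality up to a factor
$2$. Let $|g|=j\ge1$, let $o$ be a vertex of $[1,g]$, and put
$\chi(zw)=\rho_o(1,z)$. Then $\chi=0$ on $W$, $\chi\ge1/4$ on $gW$, and
$|\chi(zw)-\chi(z'w')|\le e^{\eps d(z,z')}e^{-\eps d(z,o)}$. So
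(\ref{E:comm}) gives
$$
\gamma(g)\le C\sum_{z\in G}\tilde\gamma(z)\,e^{-\eps d(z,o)}\,\gamma(z^{-1}g).
$$
Here $\tilde\gamma(z)$ is the sum of $\gamma$ over a ball of fixed
radius about $z$, so $\tilde\gamma\in l_2(G)$.

We sum this over the vertices $o$ of $[1,g]$. Since
$d(z,o)\ge(1|g)_z$ and $d(z,o)\ge\bigl||z|-|o|\bigr|$, we obtain
$$
j\gamma(g)\le C\sum_z\tilde\gamma(z)\gamma(z^{-1}g)\,
e^{-\eps(|z|+|z^{-1}g|-j)/4}.
$$
The first inequality in (\ref{E:haag}) now yields
$$
j\|\gamma_j\|\le C\sum_{i\ge0}e^{-\eps i/4}
\sum_{k+l=j+i}\|\tilde\gamma_k\|\,\|\gamma_l\| .
$$
The convolution of two square summable sequences tends to zero. Hence
$\|\gamma_j\|=o(1/j)$.

Let $U^{(j)}$ be the kernel $U$ truncated to $d(x,y)\le j$. The kernel
of $PU^{(j)}-1$ vanishes unless $|d(x,y)-j|\le C$, and its columns have
$l_2$ norm $o(1/j)$. By the second inequality in (\ref{E:haag}), its
operator norm tends to zero. So $P$ is surjective. \qed

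\begin{lemma}\label{L:hyp}
Let $G$ and $K$ be as in case (a), and $P$ be any periodic difference
operator. Suppose that $u\in l_2(V)$, $\psi=Pu\in\cC$, and the module
(\ref{E:T}) is small. Then $P$ is invertible in $l_2(V)$.
\end{lemma}

{\bf Proof.} Define $\Psi:l_2(G)\to l_2(V)$ by
$\Psi\xi=\xi*\psi=\sum_g\xi(g)\,g\psi$. We claim that
$M=PP^*+\Psi\Psi^*$ is invertible. If not, there are unit vectors $v_l$
with $P^*v_l\to0$ and $\Psi^*v_l\to0$. Define $\CC G$-linear maps
$c_l:\cC\to l_2(G)$ by
$$
(c_l\eta)(g)=\langle g^{-1}\eta,v_l\rangle .
$$
For each $\eta$ the sequence $c_l\eta$ is bounded, and it tends to zero
if $\eta$ vanishes in $T_\psi$. Let $\eta_j\in\cC$ and $Q$ be
generators and a matrix of relations showing that $T_\psi$ is small.
Let $y_l$ be the column with entries $y_{l,j}=c_l\eta_j$, so that
$Qy_l\to0$. It suffices to prove that $y_l\to0$. Indeed, this implies
$c_l\delta_w\to0$ for all $w\in W$, whereas
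$\sum_w\|c_l\delta_w\|^2=1$.

Let $H\subset K$ be generated by the group elements occurring in $Q$.
Let $D$ contain one shortest element of each coset $Hx$. Since $Q$ is
injective on columns over $l_2(H)$, its adjoint has dense range. So for
each $h\in H$ and $\eps>0$ there is $C$ such that
$|y(h)|\le\eps\|y\|+C\|Qy\|$ for all such columns $y$. Applying this on
each coset $Hx$ and summing the squares, we get
\begin{equation}\label{E:escape}
\|y_l\|_{l_2(FD)}\to0\quad\text{for every finite }F\subset H .
\end{equation}

Choose $\varkappa$ so that geodesics with ends in $H$ stay
$\varkappa$-close to $H$, and so that any two geodesics $[o,x]$,
$[o,x']$ remain $\varkappa$-close up to distance $(x|x')_o$ from $o$.
We show that if $d(H,gH)>5\varkappa$, then
\begin{equation}\label{E:cover}
G=FD\cup gFD,\qquad F=\{h\in H:|h|\le|g|+2\varkappa\}.
\end{equation}
Suppose that $x$ lies in neither set, and let $x\in hD$, $h\in H$. Then
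$h$ is a point of $H$ nearest to $x$. The point of $[h,x]$ at distance
$(1|x)_h$ from $h$ is $2\varkappa$-close to $H$, so
$(1|x)_h\le2\varkappa$. Hence
$(h|x)_1\ge|h|-2\varkappa>|g|\ge(g|x)_1$. It follows that the point of
$[1,x]$ at distance $(g|x)_1$ from $1$ is $2\varkappa$-close to $H$. In
the same way, the point of $[g,x]$ at distance $(1|x)_g$ from $g$ is
$2\varkappa$-close to $gH$. Both points are at distance $(1|g)_x$ from
$x$, so they are $\varkappa$-close to each other. This contradicts
$d(H,gH)>5\varkappa$ and proves (\ref{E:cover}).

Since $H\subset K$, for a large $N$ we have $d(H,gH)>5\varkappa$ for
all $g\in Kt^N$. For such $g$, (\ref{E:escape}) and (\ref{E:cover})
give $\langle gy_{l,j},y_{l,i}\rangle\to0$. The elements $t^N\eta_j$
also generate $T_\psi$ over $\CC K$. So $\eta_i=\sum_jr_{ij}\eta_j$ in
$T_\psi$, with $r_{ij}\in\CC G$ supported in $Kt^N$, and
$$
\|y_{l,i}\|^2=\sum_j\langle r_{ij}y_{l,j},y_{l,i}\rangle+o(1)\to0 .
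$$
Thus $M$ is invertible.

Fix a vertex $x$ and put $\xi=\Psi^*M^{-1}\delta_x$. The operator
$\Psi^*M^{-1}$ is bounded and commutes with $G$, so right convolution
by $\xi$ is bounded in $l_2(G)$. Taking the adjoint and applying the
involution $f(g)\mapsto\overline{f(g^{-1})}$, we see that left
convolution by $\xi$ is bounded too. It commutes with $P$, and
therefore
$$
\delta_x=PP^*M^{-1}\delta_x+\xi*\psi=P(P^*M^{-1}\delta_x+\xi*u)
\in P\,l_2(V).
$$
It remains to apply Lemma \ref{L:green}. \qed

\medskip
In case (b) we use instead the current through a level of $\phi$.

\begin{lemma}\label{L:band}
Let $G=\ZZ^\nu\times G_0$, $\Delta_\lambda$ be irreducible, and $\phi$
be non-characteristic. If $\psi=Pu\in\cC\setminus P\cC$ for some
$u\in l_2(V)$, then $N(\lambda,\cdot)$ is almost everywhere constant.
\end{lemma}

{\bf Proof.} We work in the von Neumann algebra of operators on
$l_2(V)$ commuting with $K$. It has the trace
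$\Tr X=\sum_{x\in K\backslash V}X(x,x)$ and the corresponding norms
$\|\cdot\|_1$ and $\|\cdot\|_2$. Let $\chi$ and $\Pi$ be the indicators
of $\{\phi\ge0\}$ and of the slab, and put
$$
J=P\chi-\chi P,\qquad Z_\eps=(P-i\eps)^{-1},\qquad
X_\eps=\eps Z_\eps^*JZ_\eps .
$$
Then $J=\Pi J\Pi$ and $\Tr\Pi=m$. The identity
$J=(P+i\eps)\chi-\chi(P-i\eps)-2i\eps\chi$ shows that $\|X_\eps\|\le4$.

We claim that $\|X_\eps\|_1\to0$ as $\eps\to0$. Take $Q$ from Lemma
\ref{L:small}, and define the element $\Theta=\Pi\Theta\Pi$ of our
algebra by $\Theta\eta_i=\sum_jQ_{ij}\eta_j$. Its range is dense in
that of $\Pi$. Each $\Theta\eta_i$ lies in $P\cC+\CC G\psi$, and so
equals $Pu_i$ with $u_i\in l_2(V)$. Hence
$\|Z_\eps^*\Theta\|_2^2\le\sum_i\|u_i\|^2$.

For $\beta>0$ let $\Pi_\beta=\mathbf 1_{[\beta,\infty)}(\Theta\Theta^*)$.
Then $\|\Pi_\beta Z_\eps\|_2^2\le C/\beta$, so the operator
$X'=\eps Z_\eps^*\Pi_\beta J\Pi_\beta Z_\eps$ satisfies
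$\|X'\|_1\le C\eps/\beta$. Let $q$ be the projection onto the
orthogonal complement of $\ker(X_\eps-X')$. Since
$J-\Pi_\beta J\Pi_\beta=(\Pi-\Pi_\beta)J+\Pi_\beta J(\Pi-\Pi_\beta)$,
we have $\Tr q\le2\Tr(\Pi-\Pi_\beta)$. From
$X_\eps=X_\eps q+X'(1-q)$ we get
$$
\|X_\eps\|_1\le8\Tr(\Pi-\Pi_\beta)+C\eps/\beta .
$$
Letting $\eps\to0$ and then $\beta\to0$ proves the claim.

The shift by an element $c\ne0$ of the central subgroup $\ZZ^\nu$
belongs to our algebra and commutes with $P$. For a polynomial $F$,
\begin{equation}\label{E:current}
\Tr\bigl(cJF'(P)\bigr)=\Tr\bigl(c\,[F(P),\chi]\bigr)
=\frac{\phi(c)}{\phi(t)}\sum_{w\in W}F(P)(c^{-1}w,w).
\end{equation}
The first equality is cyclicity of the trace. For the second, one sums
the diagonal entries $F(P)(c^{-1}w,w)(\chi(x)-\chi(c^{-1}x))$ over the
representatives $x=t^jw$ of $K\backslash V$. By approximation,
(\ref{E:current}) holds for $F\in C^1$.

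For $F(s)=\arctan(s/\eps)$ the left-hand side is $\Tr(cX_\eps)$, which
tends to zero. As $P$ is injective, $F(P)$ converges strongly to a
non-zero multiple of $1-2\cdot\mathbf 1_{(-\infty,0)}(P)$. Thus, if
$\phi(c)\ne0$,
$$
\sum_{w\in W}\mathbf 1_{(-\infty,0)}(P)(c^{-1}w,w)=0 .
$$
If $\phi(c)=0$, take a coordinate $\phi'$ of the factor $\ZZ^\nu$ with
$\phi'(c)\ne0$, and set $\phi'(gw)=\phi'(g)$. For a large integer $l$,
the height function $l\phi+\phi'$ is non-characteristic, with the same
$E$, and it gives the same conclusion. The sums obtained for all
$c\ne0$ are the non-constant Fourier coefficients of
$N(\lambda,\cdot)$. \qed

\medskip
{\bf Proof of Theorem \ref{T:nonhom}.} Suppose that $\psi\notin P\cC$.
In case (a), Lemmas \ref{L:small} and \ref{L:hyp} give
$\lambda\notin\sigma(A)$. In case (b), Lemma \ref{L:band} shows that
$\lambda$ is not inside a band. Hence $\psi\in P\cC$, and the last two
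claims of Lemma \ref{L:height} finish the proof. \qed

\medskip
{\bf Proof of Theorem \ref{T:main}.} The function $(A-\lambda)f=-Bf$ is
supported in $S$, so Theorem \ref{T:nonhom} applies. \qed

\section{Lattice case}\label{S:lattice}

Let $\{p,q\}$ denote the graph of the tessellation of the hyperbolic
plane by regular $p$-gons, $q$ of which meet at each vertex. By a
{\em periodic Schr\"odinger operator} on it we mean a self-adjoint
operator $A$, invariant under some co-compact group of symmetries, such
that for $x\ne y$ one has $A(x,y)\ne0$ exactly when $x$ and $y$ are
adjacent. Thus arbitrary periodic potentials, edge weights and magnetic
phases are allowed.

\begin{theorem}\label{T:lattice}
Let $p\ge5$, $q\ge6$, and either $p\le q\le2p-4$ or $q\ge2p$. Let $A$
be a periodic Schr\"odinger operator on $\{p,q\}$, and $\lambda$ be any
point of $\sigma(A)$. Then the conclusions of Theorems \ref{T:main}
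and \ref{T:nonhom} in case (a) hold. If $B$ is a finitely supported
potential, then $A+B$ has no eigenvalues in $\sigma(A)$.
\end{theorem}

In particular, this covers the standard Cayley graphs $\{4g,4g\}$ of
the surface groups of all genera $g\ge2$.

\medskip
{\bf Proof.} {\em The graph.} The conditions on $p$ and $q$ allow us to
write $q=pk+j$, where $k\ge1$ and $0\le j\le l:=(p-2)k-2$. Glue $k$
tiles into a chain. Label the $l+4$ sides of the resulting polygon by
$aba^{-1}b^{-1}e_1\cdots e_l$, with the first four on the first tile.
Glue the two sides $a$ and the two sides $b$. To each of $j$ sides
$e_i$ attach the quotient of a tile by its rotation group, and fold
each remaining side $e_i$ in half. We obtain a closed orientable
hyperbolic orbifold with a single vertex, at which the angle is
$(pk+j)2\pi/q=2\pi$. So $\{p,q\}$ is a Cayley graph of its fundamental
group $\Sigma$.

Let $F_0$ be the free product of the cyclic groups
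$\langle e_i\rangle$, which have order $p$ or $2$, and put
$\omega=e_1\cdots e_l\ne1$. Then $\Sigma$ is the HNN extension of
$F=\langle b\rangle*F_0$ defined by
$$
aba^{-1}=b',\qquad b'=\omega^{-1}b .
$$
The neighbors of $x$ are $xa^{\pm1}$, $xb^{\pm1}$ and $xs$, where $s$
runs over $q-4\ge2$ elements generating $F_0$. Fix one of these
elements $s_0\ne\omega$.

We may assume that the group of periods $G$ is a surface subgroup of
finite index in $\Sigma$, which preserves the two parts of the graph if
the graph is bipartite. The exponent sum $\phi$ of $a$ is a height
function satisfying (\ref{E:updown}), so Lemma \ref{L:height} applies.
Put $V_i=\{\phi=i\}$. The set $V_{i-1}\cup V_i$ is partitioned into the
{\em walls}
$$
xa^{-1}\langle b'\rangle\cup x\langle b\rangle,\qquad x\in V_i .
$$
The walls are the edges of the Bass--Serre tree, whose vertices are the
cosets $xF$.

{\em Solutions orthogonal to $\psi$.} Consider the solutions of $Pv=0$
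that are square summable on each level. By (\ref{E:updown}), for every
$i$ they are freely parametrized by their Cauchy data in
$l_2(V_{i-1}\cup V_i)$. Let $\psi\in\cC\setminus P\cC$, let $\cL$ be
the space of such solutions orthogonal to $G\psi$, and let $L_i$ be the
space of their Cauchy data on $V_{i-1}\cup V_i$.

Let $\cL^{(N)}$ be defined by orthogonality to $Kt^i\psi$ for
$0\le i\le N$ only. The von Neumann dimensions of these spaces over $K$
are non-increasing integers, by Lemma \ref{L:JZ}. So for some $N$ we
have $\cL^{(N)}=\cL^{(N+1)}\subset t\cL^{(N)}$. The shift by $t$
preserves dimension, hence $t\cL^{(N)}=\cL^{(N)}$ and
\begin{equation}\label{E:stable}
\cL=t^i\cL^{(N)}\quad\text{for all }i\in\ZZ .
\end{equation}

It follows that {\em $L_i$ is invariant under restriction to any
wall}. Indeed, by (\ref{E:stable}), $\cL$ is defined by translates of
$\psi$ lying so high that each is supported in one connected component
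of $\{\phi\ge i\}$. The equation $Pv=0$ turns each such condition into
a condition on the Cauchy data on the walls that meet this component.
So $L_i$ is invariant under restriction to the union of these walls.
The same holds for the components of $\{\phi<i\}$. Two disjoint
subtrees of a tree are joined by at most one edge, so two such
restrictions isolate any given wall.

{\em The support of $\cL$.} Let $Y$ be the set of vertices at which
some $v\in\cL$ does not vanish. It is $G$-invariant, and
$G\backslash\Sigma$ is finite. Hence $Yh\subset Y$ implies $Yh=Y$ for
any $h\in\Sigma$.

Let $x\in Y\cap V_i$. Choose $v\in\cL$ with $v(x)\ne0$ whose data on
$V_{i-1}\cup V_i$ are supported on the wall containing
$x\langle b\rangle$. By normal forms in $F$, the coset
$s_0\langle b'\rangle$ meets $\langle b\rangle F_0$ only at $s_0$. So
$xs_0\langle b'\rangle$ is disjoint from $x\langle b\rangle$, and the
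only edge between these two sets joins $xs_0$ to $x$. Therefore the
data of $v$ on $V_i\cup V_{i+1}$, restricted to the wall containing
$xs_0\langle b'\rangle$, are a non-zero multiple of $\delta_{xs_0a}$.

Thus $Ys_0a=Y$, and $\delta_y\in L_i$ for all $i$ and all
$y\in Y\cap V_i$. The solution with these data is non-zero at
$ya^{-2}$ and at $ysa$ for every generator $s\ne a^{\pm1}$. It is also
non-zero at $ya$ if $P(y,y)\ne0$. Consequently, the set $Ys$ is the
same for all $q$ generators $s$, and $Y$ is invariant under right
multiplication by words of even length.

If $Y=V$, then $L_0$ contains $l_2(V_0)$, and it projects onto
$l_2(V_{-1})$ because $L_{-1}\supset l_2(V_{-1})$. So all Cauchy data
occur. Modulo $P\cC$, the function $\psi$ has a representative
supported on $V_{-1}\cup V_0$, which must then vanish. This is
excluded. We conclude that
\begin{equation}\label{E:alt}
\parbox{0.8\textwidth}{either $Y$ is empty, or the graph is bipartite,
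$Y$ is one of its parts, and $P(y,y)=0$ for all $y\in Y$.}
\end{equation}

{\em Conclusion.} Let $u\in l_2(V)$ and $\psi=Pu\in\cC$. Assume first
that there is no part of a bipartition on which the diagonal of $P$
vanishes. If $\psi\notin P\cC$, then $\cL^{(N)}=0$ by (\ref{E:stable})
and (\ref{E:alt}). The delta functions on $V_{-1}\cup V_0$, taken
modulo $K$, generate $T_\psi$ over $\CC K$. The representatives of
$\psi,\dots,t^N\psi$ on these two levels give relations among them, and
$\cL^{(N)}=0$ says that the matrix of these relations is injective. So
$T_\psi$ is small, and Lemma \ref{L:hyp} contradicts
$\lambda\in\sigma(A)$. Hence $\psi\in P\cC$ and $u\in\cC$.

In the remaining case the graph has parts $Y_0$, $Y_1$, and the
equation takes the form
$$
P_{01}u_1=\psi_0,\qquad P_{10}u_0=\psi_1-P_{11}u_1,
$$
where $P_{10}=P_{01}^*$. Neither of these two blocks is invertible,
since otherwise $P$ would be. Let $P'$ be $P$ with its diagonal
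removed, and suppose that $\psi_0\notin P'\cC$. Apply (\ref{E:alt}) to
$P'$ and $\psi_0$. Solutions of $P'v=0$ split into those supported on
$Y_0$ and those supported on $Y_1$, and the latter are orthogonal to
$G\psi_0$. So $Y=Y_1$, and no non-zero solution supported on $Y_0$
belongs to $\cL^{(N)}$. As before, this means that the module
$\cC(Y_0)/(P_{01}\cC(Y_1)+\CC G\psi_0)$ is small. Identifying $Y_0$
with $Y_1$ by $x\mapsto xa$ and applying Lemma \ref{L:hyp}, we find
that $P_{01}$ is invertible, a contradiction. So $\psi_0\in P'\cC$, and
$u_1\in\cC$ by Lemma \ref{L:height} for $P'$. The same argument for the
second equation gives $u_0\in\cC$.

The bounds on the support come from Lemma \ref{L:height}. Finally, let
$B$ be a finitely supported potential and $f$ an eigenfunction of $A+B$
with eigenvalue in $\sigma(A)$. Its support is finite, so it has a
highest point $x$. The equation at $xa$ reads $A(xa,x)f(x)=0$, which is
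impossible. \qed

\medskip
Our second example is the discrete Heisenberg group. It is generated by
$a$ and $b$, with $aba^{-1}=bc$ and $c$ central. It falls under neither
case of Theorem \ref{T:main}, but Lemma \ref{L:small} still applies.

\begin{theorem}\label{T:heis}
Let $Af(g)=f(ga)+f(ga^{-1})+f(gb)+f(gb^{-1})$ on the Heisenberg group,
and $0<|\lambda|<4$. If $u\in l_2$ and $(A-\lambda)u$ is supported in a
finite set $S$, then $\supp u$ is finite and obeys (\ref{E:bounds}).
For a finitely supported potential $B$, the number $\lambda$ is not an
eigenvalue of $A+B$.
\end{theorem}

{\bf Proof.} The graph is bipartite, so we may assume that $\lambda>0$.
The exponent sum of $a$ satisfies (\ref{E:updown}), with
$K=\langle b,c\rangle\cong\ZZ^2$, and
$\Delta_\lambda=z_1+z_1^{-1}+z_2+z_2^{-1}-\lambda$ is irreducible. As
in the previous proof, it suffices to exclude that
$\psi=Pu\notin P\cC$.

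In that case the annihilator of $T_\psi$ in $\CC K$ contains
$\det Q\ne0$, by Lemma \ref{L:small}. It is invariant under
conjugation by $a$, that is, under $b\mapsto bc$. Take in it an element
$\sum_jf_j(c)b^j$ with $f_0\ne0$ and with the fewest non-zero $f_j$.
Subtracting its conjugate gives a shorter element, which must vanish.
So the element is $f_0(c)$, and $f_0(c)\delta_1\in P\,l_2$.

The Fourier transform on $K$ turns $A$ into the family of Harper
operators
$$
h_{\alpha,\theta}v(j)=v(j+1)+v(j-1)+2\cos(\theta+j\alpha)v(j).
$$
Translating by $a^j$, we get solutions $u_j=u_j(\alpha,\theta)$ of
$(h_{\alpha,\theta}-\lambda)u_j=f_0(e^{i\alpha})\delta_j$ for which
$\iint\|u_j\|^2d\alpha\,d\theta$ is finite and independent of $j$.
Pairing with a unit vector $v$ supported in $[-l,l]$ gives
\begin{equation}\label{E:quasi}
|f_0(e^{i\alpha})|^2\le\|(h_{\alpha,\theta}-\lambda)v\|^2
\sum_{|j|\le l}\|u_j\|^2 .
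\end{equation}

Fix $\beta>0$ such that $\lambda-2\cos\xi\ge2+\lambda/2$ for
$|\xi-\pi|\le2\beta$. Let $|\theta|\le\beta$ and
$\pi\le l\alpha\le\pi+\beta$, and restrict $h_{\alpha,\theta}$ to
$[-l,l]$. Cutting this interval into pieces of length about $\sqrt l$
and freezing the potential on each, we see that the restriction has
$I/\alpha+o(l)$ eigenvalues above $\lambda$, uniformly in the
parameters. Here $2\pi I>0$ is the area of
$\{(k,\xi)\in[-\pi,\pi]^2:2\cos k+2\cos\xi>\lambda\}$. For large $l$
this count is different at the two ends of the range of $\alpha$. So
for each $\theta$ the restriction has the eigenvalue $\lambda$ at some
$\alpha=\alpha(\theta)$, which can be chosen measurably.

Let $v$ be the normalized eigenvector, extended by zero. For
$(1-\beta/\pi)l\le j\le l$ the equation gives, by downward induction,
$|v(j-1)|\ge(1+\lambda/2)|v(j)|$, and similarly at the other end. Hence
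$|v(\pm l)|\le e^{-\mu l}$ with some $\mu>0$. It follows that
$\|(h_{\alpha,\theta}-\lambda)v\|\le Cle^{-\mu l}$ on the set
$$
|\theta|\le\beta,\qquad|\alpha-\alpha(\theta)|\le e^{-\mu l}.
$$
This set has measure $4\beta e^{-\mu l}$, and
$|f_0(e^{i\alpha})|\ge l^{-C}$ on it. Integrating (\ref{E:quasi}) over
it, we get $l^{-2C}e^{-\mu l}\le C'l^3e^{-2\mu l}$, which is false for
large $l$. \qed

\section{Quantum graph case}\label{S:quantum}

Let $G$ act freely and co-compactly on a metric graph, and let
$\cH=-d^2/dx^2+\mathcal V(x)$, with a real periodic potential
$\mathcal V\in L^2_{loc}$ and Neumann--Kirchhoff vertex conditions.
Suppose that $\lambda$ is not a Dirichlet eigenvalue of $\cH$ on any
edge. A solution of $\cH f=\lambda f$ on an edge is then determined by
its end values. The vertex conditions become an equation
$A(\lambda)f=0$, where $A(\lambda)$ is a self-adjoint periodic
difference operator \cite{KV}. Moreover, $\lambda\in\sigma(\cH)$ if and
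only if $0\in\sigma(A(\lambda))$ \cite{BGP}.

\begin{theorem}\label{T:quantum}
Let $\lambda\in\sigma(\cH)$ not be a Dirichlet eigenvalue on any edge.
Assume that $A(\lambda)$ satisfies the hypotheses of Theorem
\ref{T:main} at the energy $0$, or that the underlying graph is one of
those in Theorem \ref{T:lattice}. Let $\mathcal W\in L^2$ be supported
on finitely many edges, and let $S$ be the set of their ends. Then
every $L^2$ solution of $(\cH+\mathcal W)f=\lambda f$ is compactly
supported. The set of vertices at which $f\ne0$ obeys the bounds of the
respective theorem.
\end{theorem}

{\bf Proof.} There are finitely many types of unperturbed edges, and on
each of them the $L^2$ norm of a solution controls its end values. So
the vertex values of $f$ are square summable. They satisfy
$A(\lambda)f=0$ outside $S$. On $\{p,q\}$, the operator $A(\lambda)$ is
a periodic Schr\"odinger operator in the sense of Section
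\ref{S:lattice}, because a non-zero solution vanishing at an end of an
edge has a non-zero derivative there. Thus Theorem \ref{T:nonhom} or
Theorem \ref{T:lattice} applies to the vertex values. Finally, $f$
vanishes on every unperturbed edge at both ends of which it vanishes.
\qed

\section{Remarks}

\begin{itemize}

\item For non-commutative $G$, the existence of a non-characteristic
height function cannot be dropped from Theorem \ref{T:nonhom}. Take
$1\ne c\in\ker\pi$, let $X$ be right multiplication by $3+c$, and
replace $P$ by $X^*PX$. This multiplies the Floquet polynomial by a
constant and preserves the spectral conditions in (a) and (b). However,
$u=X^{-1}\delta_w$ is square summable and has infinite support, while
$X^*PXu\in\cC$.

\item One might hope for Theorem \ref{T:nonhom} to hold for every
residually torsion-free nilpotent group, whenever $\lambda$ is interior
both to $\sigma(A)$ and to a band of the matrices $A(z)$, $|z_j|=1$.
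This is false. Let $G=\ZZ^3\times F_2$, where $F_2$ is free of rank
two. Let $A_0$ be $2/7$ times the adjacency operator of the $4$-regular
tree, so that $\|A_0\|=4\sqrt3/7<1$. With the Pauli matrices
$\sigma_j$ and $s_j=\sin k_j$, put
$$
A_k=s_1\sigma_1+s_2\sigma_2+s_3\sigma_3+s_1A_0,\qquad\lambda=0 .
$$
The third coordinate is non-characteristic, and the fibers with $k_1=0$
show that $0$ is interior to $\sigma(A)$. The polynomial
$\Delta_0=(A_0(z)^2-1)s_1^2-s_2^2-s_3^2$ changes sign on the torus,
because $A_0(1,1)=8/7$. It is irreducible: up to a unit it equals
$z_3^4-Fz_3^2+1$, where $F-2$ and $F+2$ have simple and distinct roots
in $z_2$, so that none of $F\pm2$, $F^2-4$ is a square. Nevertheless,
$\|A_k^{-1}\|\le C|s|^{-1}$ is square integrable in $k$. So every
$\delta_w$ lies in $A\,l_2(V)$. Not all of them lie in $A\cC$, since
$\Delta_0$ is not a unit.

\item Several cases remain open. We do not know whether the statement
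just disproved is true for all torsion-free nilpotent groups. Theorem
\ref{T:main}(b) and Theorem \ref{T:heis} give only a partial answer.
Nor do we know whether quasiconvexity can be removed from case (a), or
whether Theorem \ref{T:lattice} holds for the remaining hyperbolic
pairs $\{p,q\}$.

\item Some of the arguments adapt known ideas. Height functions were
used to exclude eigenvalues of unperturbed operators in
\cite{BSV,GP,Na}. The non-characteristic condition is a form of
invertibility over a Novikov ring, familiar from the theory of fibering
of groups \cite{Ki}. The estimate in Lemma \ref{L:green} is an averaged
substitute for Ancona's inequality for positive kernels (see
\cite{Go}). The use of the covering (\ref{E:cover}) is modeled on
Powers' argument \cite{Po}, and (\ref{E:current}) is a version of the
usual trace formula for spectral flow.

\end{itemize}

\end{document}
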